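\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Rset{{\mathbb R}}
\def\Bscr{{\cal B}}
\def\Dscr{{\cal D}}
\def\Pscr{{\cal P}}
\def\Rscr{{\cal R}}
\def\Sscr{{\cal S}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}
\def\xmin{x^{\rm min}}
\def\xmax{x^{\rm max}}
\def\ymin{y^{\rm min}}
\def\med{{\rm med}}
\def\enc{{\rm enc}}
\def\ain{a^{\rm in}}
\def\aout{a^{\rm out}}

\begin{document}
\parskip=3pt

\title{On stable assignments generated by general choice functions: representation and polynomial algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karzanov proved that the stable assignments generated by choice functions of mixed type are represented by closed functions on an efficiently constructible poset, and that a cheapest one can be found efficiently. We extend this theory to all choice functions on real or integer boxes that obey the axioms of Alkan and Gale.

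We represent the lattice of stable assignments affinely by closed functions on $2|E|$ elements, where $E$ is the edge set. For integer and for rational piecewise linear choice functions given by oracles, the two extreme stable assignments and any entry of the representation are computed in weakly polynomial time. A poset of polynomial size approximates the whole lattice and gives a fully polynomial approximation scheme for nonnegative costs. For arbitrary real choice functions we obtain algorithms with stability error $\delta$ whose time is polynomial in $\log(1/\delta)$. We also prove that neither strong polynomiality nor exact optimization extends to this generality. The main tool is a polynomial algorithm for fixed points of monotone $\ell_1$-nonexpansive maps.
\medskip

\noindent\emph{Keywords}: stable allocation, choice function, rotation, distributive lattice, nonexpansive map
\end{abstract}

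\section{Introduction}\label{sec:intr}

The stable matching theory of Gale and Shapley~\cite{GS} has been extended in several steps to markets where a contract can be signed in any amount up to a capacity. In the stable allocation problem of Ba\"{\i}ou and Balinski~\cite{BB}, the agents are the vertices of a bipartite graph $G=(V,E)$, and each has a quota and a strict ranking of its edges. Alkan and Gale~\cite{AG} replaced the quota and the ranking by a \emph{choice function} (CF), which selects the accepted part of any vector of offers. Assuming consistence, persistence and size monotonicity, they proved that the stable assignments form a nonempty distributive lattice $\Sscr$. Their existence proof uses an iterative process that may be infinite.

To compute with $\Sscr$, one needs a short description of it. Posets of \emph{rotations} provide such descriptions for stable marriages~\cite{IL,ILG}, for stable allocations~\cite{DM}, and for CFs on sets of unit contracts~\cite{FZ}. Karzanov~\cite{K1} treated the CFs of \emph{mixed type}, where the edges are ranked with ties and one tie is cut at a common height. His main result (Proposition~6.3 and Theorem~7.1 there) is that $\Sscr$ is then an affine image of, and is isomorphic to, the lattice of closed functions on a poset of $O(|E|)$ rotations. This poset, and a stable assignment of minimum cost, are found in strongly polynomial time.

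Later work concerns integer CFs. For these, Karzanov~\cite{K3} constructs the rotation poset in pseudo polynomial time, and in weakly polynomial time under an additional \emph{gapless condition}; see also~\cite{K2,K4}. Iwata and Yokoi~\cite{IY} find one stable assignment in strongly polynomial time when the CFs come from ordered polymatroids. For general CFs with large capacities we know of no earlier polynomial algorithm even for finding one stable assignment. The representation problem for general real CFs is raised, and left aside, in~\cite[Sec.~1]{K3}.

In this paper we impose nothing beyond the three axioms. Let $m=|E|$, and let $B$ bound the numbers occurring in the instance. The first result below holds for all real and integer CFs. The algorithmic statements in (I)--(III) concern integer CFs and rational piecewise linear CFs, given by oracles. The latter may have exponentially many pieces and include the mixed CFs with rational data.
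\begin{itemize}
\item[(I)] $\Sscr$ is isomorphic, by an affine map, to a lattice of closed functions on $2m$ elements, where closedness is expressed by monotone inequalities in two variables. Each value occurring in these inequalities is computable in time polynomial in $m$ and $\log B$ (Theorem~\ref{tm:repr}).
\item[(II)] The firm-optimal and worker-optimal stable assignments are found exactly in time polynomial in $m$ and $\log B$ (Corollary~\ref{cor:xmin}). In particular, the gapless condition is not needed for this task.
\item[(III)] For any finite set $T$ of levels, one can efficiently construct a poset of $O(m^2|T|)$ elements whose ideals give stable assignments and reproduce every stable assignment up to rounding to $T$ (Theorem~\ref{tm:poset}). This yields a fully polynomial approximation scheme for minimizing or maximizing a nonnegative cost (Theorem~\ref{tm:cost}).
\end{itemize}
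For arbitrary real CFs we prove versions of (II) and (III) in which the output is stable up to an error $\delta$, and the time depends polynomially on $\log(1/\delta)$.

For mixed CFs themselves, the algorithms of~\cite{K1} remain preferable, being exact and strongly polynomial. One would like to have these two properties for all CFs, but this is impossible.
\begin{itemize}
\item[(IV)] Already on the graph $K_{2,3}$, finding a stable assignment needs $\Omega(\log B)$ oracle calls, and approximating the minimum cost within $1+\eps$ needs $\Omega(1/\eps)$ calls. Without size monotonicity, (II) fails (Theorem~\ref{tm:lower}). Exact minimization is NP-hard even for explicit CFs with boundedly many linear pieces (Theorem~\ref{tm:np}).
\end{itemize}

The algorithms rest on Theorem~\ref{tm:fix}: an approximate fixed point of a monotone $\ell_1$-nonexpansive map, given by an oracle, can be found in time polynomial in the dimension and in the number of bits of precision. For $\ell_1$-contractions, Haslebacher, Lill, Schnider and Weber~\cite{HLSW} had obtained a polynomial number of queries, but not polynomial time. Polynomial time is known for the $\ell_p$-norms with $p$ even~\cite{DFZ} and for the $\ell_\infty$-norm (see~\cite{Fe}).

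The closest work to Theorem~\ref{tm:fix} is the polynomial algorithm of Fan and Kim~\cite{FK} for the ARRIVAL problem, which uses a contraction introduced by Haslebacher~\cite{Ha}. That map is a sum of explicit periodic routing functions of one variable each. We borrow their principle of refining a coarse model in all coordinates at once, knowing that one of the refinements is in the right place. A general CF has no such decomposition, so we replace their coarse model by probability distributions on the corners of grid cells. Distributions also serve as relaxed fixed points in~\cite{DFZ}, and our way of keeping their supports small is as in Schrijver's algorithm for submodular minimization~\cite{S2}.

Section~\ref{sec:def} fixes the model, and Section~\ref{sec:fp} translates stability into a fixed point equation. Section~\ref{sec:alg} solves this equation and proves~(II). Section~\ref{sec:repr} proves~(I), Section~\ref{sec:cost} proves~(III), and Section~\ref{sec:lower} proves~(IV).

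\section{Definitions and settings}\label{sec:def}

For a vector $z$, we write $|z|$ for its $\ell_1$-norm and $z^+,z^-\ge0$ for its positive and negative parts. The symbols $\vee,\wedge$ denote the coordinatewise maximum and minimum, $\one_i$ is a unit vector, and $\one$ is the all-ones vector. A map $\Phi$ is \emph{monotone} if $z\le z'$ implies $\Phi(z)\le\Phi(z')$, and \emph{nonexpansive} if $|\Phi(z)-\Phi(z')|\le|z-z'|$. For a monotone map on a real or integer box it suffices to check the latter on comparable pairs, since both images lie between $\Phi(z\wedge z')$ and $\Phi(z\vee z')$.
\medskip

\noindent$\bullet$ The graph $G=(V,E)$ has color classes $F$ (\emph{firms}) and $W$ (\emph{workers}) and positive edge capacities $b$. The set $\Bscr$ of \emph{assignments} is either the box $\{x\in\Rset^E\colon 0\le x\le b\}$ or, for integer $b$, the set of its integer points. Each vertex $v$ has a CF $C=C_v$, which maps the restriction of $\Bscr$ to the edges at $v$ into itself and satisfies $C(z)\le z$ and the following axioms:
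\begin{itemize}
\item[(A1)] $z\ge z'\ge C(z)$ implies $C(z')=C(z)$ (\emph{consistence});
\item[(A2)] $z\ge z'$ implies $C(z)\wedge z'\le C(z')$ (\emph{persistence});
\item[(A3)] $z\ge z'$ implies $|C(z)|\ge|C(z')|$ (\emph{size monotonicity}).
\end{itemize}
Applying the CFs of all firms simultaneously gives a map $C_F:\Bscr\to\Bscr$, and $C_W$ is defined likewise. Both obey (A1)--(A3). The \emph{rejection maps} are $R_F(z):=z-C_F(z)$ and $R_W(z):=z-C_W(z)$. For $x\in\Bscr$ and $e\in E$, let $x^e$ be obtained from $x$ by raising its value on $e$ to $b(e)$.

\begin{lemma}\label{lm:basic}
Let $(C,R)$ be $(C_F,R_F)$ or $(C_W,R_W)$.

{\rm(i)} $R$ is monotone and nonexpansive.

{\rm(ii)} Let $x=C(z)$. Then $C(x')=x'$ for all assignments $x'\le x$, and $C(x^e)(e)\le x(e)$ for each edge $e$ with $z(e)>x(e)$.

{\rm(iii)} If $z\ge x$ and $C(x^e)(e)\le x(e)$, then $C(z)(e)\le x(e)$.
\end{lemma}
\begin{proof}
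(i) Let $z\ge z'$. By (A2), for each $e$ either $R(z')(e)=0$ or $C(z')(e)\ge C(z)(e)$. In both cases $R(z')(e)\le R(z)(e)$. Now (A3) gives $|R(z)|-|R(z')|\le|z|-|z'|$.

(ii) The first claim is (A2) for $z\ge x'$. For the second, put $z':=z\wedge x^e$. Then $C(z')=x$ by (A1), and (A2) for $x^e\ge z'$ gives $\min\{C(x^e)(e),z(e)\}\le x(e)$.

(iii) Again put $z':=z\wedge x^e$. Since $C(x^e)\le x\le z'\le x^e$, we have $C(z')=C(x^e)$ by (A1). Then (A2) for $z\ge z'$ gives $C(z)(e)\le C(z')(e)\le x(e)$.
\end{proof}

\noindent\textbf{Definition 1.} An assignment $x$ is \emph{acceptable} if $C_F(x)=C_W(x)=x$. An edge $e$ is \emph{interesting} for $F$ under $x$ if $C_F(x^e)(e)>x(e)$, and similarly for $W$. An acceptable $x$ is \emph{stable} if no edge is interesting for both sides. More generally, it is $\delta$-\emph{stable} if
\[
\min\{C_F(x^e)(e),\,C_W(x^e)(e)\}\le x(e)+\delta\qquad\mbox{for all } e\in E.
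\]

By Lemma~\ref{lm:basic}(iii), this notion of stability is the one in~\cite{K1,K3}. The set $\Sscr$ of stable assignments is ordered by $x\preceq x'\Longleftrightarrow C_W(x\vee x')=x'$. Its least element $\xmin$ is the best for the firms, and its greatest element $\xmax$ is the best for the workers~\cite{AG}.
\medskip

\noindent$\bullet$ Each $C_v$ is given by an oracle that returns $C_v(z)$ for a given $z$. We are also given an integer $B\ge2$ that bounds the capacities. There are three cases.
\begin{itemize}
\item[(Z)] $\Bscr$ is an integer box.
\item[(Q)] $\Bscr$ is a real box, and the capacities are fractions with numerators and denominators at most $B$. The graph of each $C_v$ is a finite union of polytopes, each defined by inequalities whose coefficients and right-hand sides are integers of absolute value at most $B$. These polytopes are \emph{not} given to the algorithm.
\item[(R)] $\Bscr$ is a real box, and the CFs are arbitrary.
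\end{itemize}
In cases (Z) and (Q), time counts oracle calls and bit operations. Note that in case (Q) the answer to a rational query is the unique solution of a system of linear inequalities with small coefficients, so it has polynomial encoding size. In case (R), time counts oracle calls, arithmetic operations and comparisons. ``Polynomial time'' means time polynomial in $m$, $\log B$ and the encoding size of any further input that is mentioned.

\section{Stable assignments as fixed points}\label{sec:fp}

The reformulation in this section follows the fixed point approach of Adachi~\cite{Ad} and Fleiner~\cite{Fl}; nonexpansiveness was exploited in stable matching by Feder~\cite{Fed}. We give proofs because we need error estimates.

Let $J$ consist of two copies $e^+,e^-$ of each edge $e$, and put $n:=|J|=2m$. We write the points of $\Dscr:=\Bscr\times\Bscr\subset\Rset^J$ as $y=(p,r)$, where $y(e^+)=p(e)$ and $y(e^-)=r(e)$. One should think of $p$ as offered to the workers and of $r$ as rejected by them. Define
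\[
Ay:=p-r,\qquad \Phi(y):=\bigl(b-R_F(b-r),\;R_W(p)\bigr).
\]
By Lemma~\ref{lm:basic}(i), $\Phi$ is a monotone nonexpansive map of $\Dscr$ into itself. Its \emph{residual} at $y$ is
\begin{equation}\label{eq:res}
\Delta(y):=|\Phi(y)-y|=|C_F(b-r)-Ay|+|C_W(p)-Ay|.
\end{equation}
The set $\Pscr$ of fixed points of $\Phi$ is compact, and it is nonempty by Tarski's theorem. The next lemma uses only that $\Phi$ is monotone and nonexpansive.

\begin{lemma}\label{lm:lattice}
The join $u$ and the meet $l$ of points $y^1,\ldots,y^k$ satisfy $\Delta(u)+\Delta(l)\le4\sum_j\Delta(y^j)$. In particular, $\Pscr$ is closed under $\vee$ and $\wedge$.
\end{lemma}
\begin{proof}
Put $g(y):=\Phi(y)-y$ and $\sigma:=\sum_j\Delta(y^j)$. If $u(i)=y^j(i)$, then $g(u)(i)\ge g(y^j)(i)$ by monotonicity. Hence $|g(u)^-|\le\sigma$, and similarly $|g(l)^+|\le\sigma$. The inequality $|\Phi(u)|-|\Phi(l)|\le|u|-|l|$ can be rewritten as $|g(u)^+|+|g(l)^-|\le|g(u)^-|+|g(l)^+|$. The lemma follows.
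\end{proof}

Consequently, if some point of $\Pscr$ is at least a given $a\in\Dscr$, then there is a least such point. We denote it by $y[a]$, and put $\ymin:=y[0]$.

\begin{lemma}\label{lm:corr}
{\rm(i)} For $y=(p,r)\in\Dscr$, the assignment $\tilde x:=C_W(p)\wedge C_F(b-r)$ is $\Delta(y)$-stable, and $|\tilde x-Ay|\le\Delta(y)$.

{\rm(ii)} $\Sscr=A\Pscr$. Moreover, each $x\in\Sscr$ equals $Ay$ for some $y=(p,r)\in\Pscr$ such that every edge $e$ has $p(e)=b(e)$ or $r(e)=0$.

{\rm(iii)} For $y,y'\in\Pscr$, $x=Ay$ and $x'=Ay'$, we have $A(y\vee y')=C_W(x\vee x')$ and $A(y\wedge y')=C_F(x\vee x')$.
\end{lemma}
\begin{proof}
(i) Put $x_1:=C_W(p)$ and $x_2:=C_F(b-r)$. By~\eqref{eq:res}, the distances from $\tilde x$ to $Ay$, $x_1$ and $x_2$ are at most $\Delta(y)$. By Lemma~\ref{lm:basic}(ii), $\tilde x$ is acceptable.

Consider an edge $e$. If $p(e)>x_1(e)$, then $C_W(x_1^e)(e)\le x_1(e)$ by Lemma~\ref{lm:basic}(ii). Since $R_W$ is nonexpansive and $x_1^e,\tilde x^e$ agree on $e$,
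\[
C_W(\tilde x^e)(e)\le x_1(e)+|x_1^e-\tilde x^e|=\tilde x(e)+|x_1-\tilde x|\le\tilde x(e)+\Delta(y).
\]
The case $b(e)-r(e)>x_2(e)$ is symmetric. In the remaining case $b(e)=x_1(e)+x_2(e)-(Ay)(e)$, whence $b(e)-\tilde x(e)=(x_1\vee x_2)(e)-(Ay)(e)\le\Delta(y)$.

(ii) By (i), $A\Pscr\subseteq\Sscr$. Given $x\in\Sscr$, put $p(e):=x(e)$ if $e$ is interesting for $W$, and $p(e):=b(e)$ otherwise. Put $r:=p-x$. Then $p$ exceeds $x$ only on edges not interesting for $W$, and $b-r$ exceeds $x$ only on edges not interesting for $F$. By Lemma~\ref{lm:basic}(iii) and (A1), $C_W(p)=C_F(b-r)=x$. So $(p,r)\in\Pscr$.

(iii) As $y\vee y'\in\Pscr$, the vector $x'':=A(y\vee y')$ equals $C_W(p\vee p')$. By (A2), $x''\wedge p\le x$ and $x''\wedge p'\le x'$. Therefore $x''\le x\vee x'\le p\vee p'$, and (A1) gives $C_W(x\vee x')=x''$. The second equality is proved in the same way from the vectors $b-r$ and $b-r'$.
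\end{proof}

In particular, $A$ preserves order on $\Pscr$, and $A\ymin=\xmin$. Exchanging the roles of $F$ and $W$ replaces a fixed point $(p,r)$ by $(b-r,b-p)$ and reverses the order. Hence an algorithm for least fixed points also finds greatest ones.

\section{Finding extreme stable assignments}\label{sec:alg}

\subsection{Fixed points of monotone nonexpansive maps}

In this subsection $\Phi$ is an arbitrary map, unrelated to the market.

\begin{theorem}\label{tm:fix}
Let $\Phi:[0,1]^n\to[0,1]^n$ be monotone and nonexpansive, and let $0<\delta<1/2$. One can find a point $y$ that satisfies $|\Phi(y)-y|\le\delta$ and lies below every fixed point of $\Phi$. This takes $O(n^5\log^3(n/\delta))$ evaluations of $\Phi$ and a number of arithmetic operations polynomial in $n$ and $\log(1/\delta)$. If $\Phi$ sends rational points to rational points of polynomially bounded encoding size, then the number of bit operations is polynomial as well.
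\end{theorem}

Let $\gamma$ and $h$ be the largest powers of $1/2$ with $\gamma\le\delta/(5n)$ and $h\le\gamma^3/(6n)$. Put
\[
\Psi:=(1-\gamma)\Phi,\qquad g(y):=\Psi(y)-y.
\]
The contraction $\Psi$ has a unique fixed point $y^*$, and
\begin{equation}\label{eq:gdist}
\gamma|y-y^*|\le|g(y)|\le2|y-y^*|.
\end{equation}

A \emph{grid} consists of $n$ subdivisions of $[0,1]$, one for each coordinate, into closed intervals whose ends are multiples of $h$. A \emph{cell} is a product of $n$ such intervals, called its \emph{sides}. For a probability distribution $\nu$ with finite support in the cube, let $\bar\nu$ be its mean, and put $g(\nu):=\sum_y\nu(y)g(y)$. A grid usually has exponentially many cells, but the cost of the following search depends only on the number of intervals.

\begin{lemma}\label{lm:cell}
Given a grid with $N$ intervals in total, one can find a cell $Q$ and a distribution $\nu$ on its corners such that $|g(\nu)|\le h$. This takes $O(N\log(nN/h))$ steps, each with $O(n^2)$ evaluations of $\Phi$ and polynomially many arithmetic operations.
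\end{lemma}
\begin{proof}
Choose an integer $s=O(\log(nN/h))$ such that $\eta:=2^{-s}$ satisfies
\begin{equation}\label{eq:eta}
6n^2N(s+2)\eta\le h.
\end{equation}
We maintain a cell $Q=\prod_i[l_i,u_i]$ and a distribution $\nu$ on at most $2n+2$ of its corners, with weights that are multiples of $\eta$. Call $t_i:=u_i-\bar\nu(i)$ the $i$-th \emph{gap}, and $|g(\nu)^-|$ the \emph{debt}. Initially $Q$ is the cell containing $0$ and $\nu$ is concentrated at $0$. The debt is then zero, since $g(0)\ge0$.

Let $\nu^i$ be obtained from $\nu$ by raising the $i$-th coordinate of every point in its support to $u_i$. Since $\Psi$ is monotone and contracts by $1-\gamma$,
\begin{equation}\label{eq:column}
g(\nu^i)=g(\nu)+w_i-t_i\one_i,\qquad\mbox{where } w_i\ge0 \mbox{ and } |w_i|\le(1-\gamma)t_i.
\end{equation}
There are two kinds of steps.
\smallskip

\emph{Shift}, applied when $t_i\le\eta$ for some $i$. Replace $\nu$ by $\nu^i$, and replace the $i$-th side of $Q$ by the next interval of the subdivision. By~\eqref{eq:column}, the debt grows by at most $\eta$. The other gaps do not change.
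\smallskip

\emph{Push}, applied when all gaps exceed $\eta$. The matrix $P$ with columns $w_i/t_i$ is nonnegative and has column sums at most $1-\gamma$. So $I-P$ has a nonnegative inverse. Compute $\xi:=(I-P)^{-1}g(\nu)^+$ and put $\alpha_i:=\xi(i)/t_i\ge0$. By~\eqref{eq:column},
\begin{equation}\label{eq:push}
\sum\nolimits_i\alpha_i\bigl(g(\nu^i)-g(\nu)\bigr)=(P-I)\xi=-g(\nu)^+.
\end{equation}
If $|\alpha|\le1$, stop and output $Q$ and $\nu':=(1-|\alpha|)\nu+\sum_i\alpha_i\nu^i$. Here $g(\nu')=-g(\nu)^-$, so $|g(\nu')|$ equals the current debt.

If $|\alpha|>1$, put $\beta:=\alpha/|\alpha|$ and $\nu':=\sum_i\beta_i\nu^i$. By~\eqref{eq:push}, $g(\nu')=g(\nu)-g(\nu)^+/|\alpha|$, so the debt is unchanged. The $i$-th gap becomes $(1-\beta_i)t_i$. Using Carath\'eodory's theorem, reduce the support of $\nu'$ to at most $2n+1$ points while preserving its mean and $g(\nu')$. Then round the weights down to multiples of $\eta$, and move the removed weight to the top corner of $Q$. The result is the new $\nu$. The rounding increases no gap. Since two values of $g$ differ by at most $2n$ in norm, it increases the debt by at most $2n(2n+1)\eta\le6n^2\eta$.
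\smallskip

Consider any initial part of the run. It contains at most $N$ shifts. Fix an interval of the $i$-th subdivision, and consider the non-final pushes made while it is a side of $Q$. The $i$-th gap is at most $1$ before the first of them and exceeds $\eta$ before the last, and each multiplies it by at most $\exp(-\beta_i)$. Hence the sum of $\beta_i$ over these pushes is at most $\ln(1/\eta)+1\le s+1$. Since $\sum_i\beta_i=1$ in each push, there are at most $N(s+1)$ non-final pushes in all. By~\eqref{eq:eta}, the debt never exceeds $h$.

It remains to check that the next interval required in a shift exists. If $u_i=1$, then every point $y$ in the support of $\nu^i$ has $g(y)(i)\le-\gamma$. The debt of $\nu^i$ would then be at least $\gamma>h$, contrary to the bound just obtained. So the procedure stops within $N(s+2)+1$ steps, with $|g(\nu')|\le h$.
\end{proof}

Such a cell need not be close to $y^*$. However, it locates at least one coordinate of $y^*$. Call a side \emph{long} if its length exceeds $h$.

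\begin{lemma}\label{lm:side}
Let $\nu$ be a distribution on a cell $Q=\prod_i[l_i,u_i]$ with $|g(\nu)|\le h$. Then either $|g(\bar\nu)|\le\gamma^2$, or some long side satisfies $l_i<y^*(i)<u_i$.
\end{lemma}
\begin{proof}
Suppose there is no such side. Put $\sigma(i):=1$ if $y^*(i)\ge u_i$, and $\sigma(i):=-1$ otherwise. For $y\in Q$, the number $\sigma(i)(y^*(i)-y(i))$ equals $|y^*(i)-y(i)|$ unless $l_i<y^*(i)<u_i$. In the latter case the side is not long, and the two numbers differ by at most $2h$. Therefore every $y\in Q$ satisfies
\[
\sigma\cdot g(y)=\sigma\cdot(y^*-y)+\sigma\cdot(\Psi(y)-\Psi(y^*))\ge\gamma|y-y^*|-2nh.
\]
Averaging over $\nu$ gives $h\ge\gamma|\bar\nu-y^*|-2nh$. So $|\bar\nu-y^*|\le3nh/\gamma\le\gamma^2/2$, and~\eqref{eq:gdist} gives $|g(\bar\nu)|\le\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:fix}]
Start with the grid whose only cell is the cube. In each round, find $Q$ and $\nu$ by Lemma~\ref{lm:cell}. If $|g(\bar\nu)|\le\gamma^2$, stop. Otherwise bisect all long sides of $Q$ in their subdivisions and begin a new round.

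Put $k:=\log_2(1/h)=O(\log(n/\delta))$. For a fixed $i$, a long interval containing $y^*(i)$ in its interior can be bisected at most $k$ times during the process. By Lemma~\ref{lm:side}, this happens for some $i$ in every round except the last. Hence there are at most $nk+1$ rounds, and every grid has $N\le n(nk+1)$ intervals. The number of evaluations is $O(nk\cdot n^2k\cdot k\cdot n^2)=O(n^5k^3)$.

At the end $|\bar\nu-y^*|\le\gamma$, by~\eqref{eq:gdist}. Output $y:=(\bar\nu-\gamma\one)^+$. Then $y\le y^*$ and $|y-y^*|\le2n\gamma$. Since $|\Phi(y^*)-y^*|\le n\gamma$, we obtain $|\Phi(y)-y|\le5n\gamma\le\delta$. If $y'$ is a fixed point of $\Phi$, then $\Psi$ maps the box $[0,y']$ into itself, whence $y\le y^*\le y'$.

Finally, every step in Lemma~\ref{lm:cell} starts from points whose coordinates are multiples of $h$ and weights that are multiples of $\eta$. Its linear system and its support reduction are handled by Gaussian elimination. Thus encoding sizes do not accumulate from one step to the next.
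\end{proof}

\subsection{Least fixed points above a given vector}

We return to the map $\Phi$ of Section~\ref{sec:fp}.

\begin{prop}\label{pr:least}
Let $a\in\Dscr$.

{\rm(i)} In case {\rm(R)}, for $0<\delta<1/2$, one can find, in time polynomial in $m$, $\log B$ and $\log(1/\delta)$, a point $y\in\Dscr$ with $y\ge a$ such that, if $y[a]$ exists, then $y\le y[a]$ and $\Delta(y)\le\delta$.

{\rm(ii)} In cases {\rm(Z)} and {\rm(Q)}, for rational $a$, one can decide in polynomial time whether $y[a]$ exists, and if so, find it exactly.
\end{prop}
\begin{proof}
(i) The map $\Phi_a(z):=\Phi(z\wedge(b,b))\vee a$ is monotone and nonexpansive on $[0,B]^J$. After scaling, Theorem~\ref{tm:fix} gives a point $z$ with $|\Phi_a(z)-z|\le\delta/2$ that lies below all fixed points of $\Phi_a$. The point $y:=\Phi_a(z)$ has the same two properties, belongs to $\Dscr$, and is at least $a$.

Suppose $y[a]$ exists. It is fixed by $\Phi_a$, so $y\le y[a]$. As $\Phi(y)\le\Phi_a(y)$, we have $|(\Phi(y)-y)^+|\le\delta/2$. Nonexpansiveness for the pair $y\le y[a]$ gives $|\Phi(y)|\ge|y|$, that is, $|(\Phi(y)-y)^-|\le|(\Phi(y)-y)^+|$. Hence $\Delta(y)\le\delta$.
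\smallskip

(ii) \emph{Case} (Q). The graph $\{(y,z)\colon z=\Phi(y)\}$ is a finite union of polytopes defined by inequalities of polynomial encoding size. Intersect them with the set $y\ge a$ and with any of the half-spaces $\pm(z(i)-y(i))\ge0$. By Cramer's rule, we can compute an integer $D$ of polynomial encoding size such that each vertex of each resulting polytope has a common denominator at most $D$.

Apply (i) with $\delta:=1/(4nBD^3)$, and suppose $y[a]$ exists. The point $(y,\Phi(y))$ lies in one of these polytopes on which $|z-y|$ is a linear function. Write it as a convex combination of vertices. At each vertex this function is either $0$ or at least $1/D$, so the vertices of the second kind have total weight at most $\delta D<1$. Deleting them and normalizing the weights, we get a fixed point $y'\ge a$ with $|y'-y|\le\delta DnB$. Since $y\le y[a]\le y'$, it follows that $|y[a]-y|\le1/(4D^2)$.

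The point $(y[a],y[a])$ is the unique minimizer of the coordinate sum on one of our polytopes contained in the subspace $z=y$. So it is a vertex, and its denominators are at most $D$. Hence $y[a]$ is recovered from $y$ by continued fractions~\cite[Ch.~6]{S1}. If this rounding does not produce a fixed point above $a$, then $y[a]$ does not exist.

\emph{Case} (Z). Extend $\Phi$ to the real box by
\[
\tilde\Phi(y):=\int_0^1\Phi(\lfloor y+t\one\rfloor)\,dt.
\]
This map is monotone. It is nonexpansive because $\int_0^1\bigl|\lfloor s+t\rfloor-\lfloor s'+t\rfloor\bigr|\,dt=|s-s'|$. Let $K$ be the set of non-integer coordinates of $y$, with fractional parts $\alpha_i$. Starting from $\lfloor y\rfloor$, raise the coordinates in $K$ by one, in order of decreasing $\alpha_i$. Raising coordinate $i$ adds to the value of $\Phi$ a vector $w_i$ that is zero or a unit vector, and
\begin{equation}\label{eq:ext}
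\tilde\Phi(y)=\Phi(\lfloor y\rfloor)+\sum\nolimits_{i\in K}\alpha_iw_i.
\end{equation}
So $\tilde\Phi$ is evaluated by at most $n+1$ evaluations of $\Phi$. It is affine, with integer coefficients of order $O(nB)$, on each simplex of the standard triangulation of the unit cubes. Thus the argument for case (Q) finds the least fixed point $y\ge a$ of $\tilde\Phi$, or shows that there is none.

By~\eqref{eq:ext} and $\tilde\Phi(y)=y$, each $\one_j$ with $j\in K$ occurs among the $|K|$ vectors $w_i$, and hence occurs exactly once. So the sum in~\eqref{eq:ext} has entries in $[0,1)$, which gives $\Phi(\lfloor y\rfloor)=\lfloor y\rfloor$. As $a$ is integer, $\lfloor y\rfloor\ge a$. By minimality $y$ is integer, and $y=y[a]$.
\end{proof}

Taking $a=0$ and using Lemma~\ref{lm:corr} and the symmetry between the sides, we obtain

\begin{corollary}\label{cor:xmin}
In cases {\rm(Z)} and {\rm(Q)}, $\xmin$ and $\xmax$ can be found in time polynomial in $m$ and $\log B$. In case {\rm(R)}, a $\delta$-stable assignment can be found in time polynomial in $m$, $\log B$ and $\log(1/\delta)$.
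\end{corollary}

\section{Representation by closed functions}\label{sec:repr}

Different fixed points may give the same stable assignment. We remove this redundancy by truncation. Put $\mu(e):=\max\{x(e)\colon x\in\Sscr\}$, and for $y=(p,r)\in\Pscr$ define
\[
\kappa(y):=\bigl(p\wedge\mu,\;(r-b+\mu)^+\bigr).
\]

\begin{lemma}\label{lm:kappa}
Let $y\in\Pscr$ and $x=Ay$. The pair of values of $\kappa(y)$ on $e^+,e^-$ is $(x(e),0)$ if $e$ is interesting for $W$ under $x$, and $(\mu(e),\mu(e)-x(e))$ otherwise. In particular, $\kappa(y)$ depends only on $x$, and $A\kappa(y)=x$.
\end{lemma}
\begin{proof}
If $x(e)=\mu(e)$, then $p(e)\ge\mu(e)$ and $r(e)\le b(e)-\mu(e)$. So the pair is $(\mu(e),0)$, which agrees with both formulas.

Now let $x(e)<x'(e)$ for some $x'\in\Sscr$. By Lemma~\ref{lm:corr}(iii) and the linearity of $A$, we have $C_W(x\vee x')+C_F(x\vee x')=x+x'$. So one of the two terms on the left exceeds $x$ on $e$. By Lemma~\ref{lm:basic}(iii), $e$ is interesting under $x$ for the corresponding side, and by stability only for that side. If it is $W$, then Lemma~\ref{lm:basic}(ii) gives $p(e)=x(e)$, so $r(e)=0$. If it is $F$, the same lemma gives $b(e)-r(e)=x(e)$, so $p(e)=b(e)$. Substituting these values in $\kappa$ gives the formulas.
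\end{proof}

\noindent\textbf{Definition 2.} Let $\tau\in\Rset_+^J$, and let $\phi_{ij}$ ($i,j\in J$) be nondecreasing functions on $[0,\tau(i)]$. A function $\lambda$ on $J$ with $0\le\lambda\le\tau$, required to be integer in case (Z), is \emph{closed} for $(\tau,\phi)$ if
\[
\lambda(j)\ge\phi_{ij}(\lambda(i))\qquad\mbox{for all } i,j\in J.
\]

The closed functions on a weighted poset in~\cite{K1} are defined by inequalities of this form, where $\phi_{ij}(t)=\tau(j)$ if $j$ precedes $i$ and $t>0$, and $\phi_{ij}(t)=0$ otherwise. That sublattices of a product of chains are described by two-variable conditions is classical~\cite{Bi,To}.

\begin{theorem}\label{tm:repr}
For any CFs obeying {\rm(A1)--(A3)} on a real or integer box, there exist $\tau$ and $\phi$ such that $\lambda\mapsto\xmin+A\lambda$ is an isomorphism from the lattice of closed functions, ordered coordinatewise, onto $(\Sscr,\preceq)$. In cases {\rm(Z)} and {\rm(Q)}, the vector $\tau$, and the value $\phi_{ij}(t)$ for any given rational $t$, are computable in polynomial time.
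\end{theorem}
\begin{proof}
For $x=Ay$ with $y\in\Pscr$, put $\omega(x):=\kappa(y)-\kappa(\ymin)$. By Lemma~\ref{lm:kappa}, $\omega$ is well defined and $x=\xmin+A\omega(x)$, so $\omega$ is injective. The map $\kappa$ applies a continuous nondecreasing function to each coordinate, and therefore commutes with $\vee$ and $\wedge$. Hence $\Lambda:=\omega(\Sscr)$ is a compact sublattice of $\Rset^J$ with least element $0$. By Lemma~\ref{lm:corr}(iii), $\omega(C_W(x\vee x'))=\omega(x)\vee\omega(x')$. Thus $x\preceq x'$ if and only if $\omega(x)\le\omega(x')$.

Let $\tau$ be the greatest element of $\Lambda$. For $0\le t\le\tau(i)$, let $\phi_i(t)$ be the least $\lambda\in\Lambda$ with $\lambda(i)\ge t$, and let $\phi_{ij}(t)$ be its $j$-th coordinate. Every element of $\Lambda$ is then closed. Conversely, a closed $\lambda$ equals $\bigvee_i\phi_i(\lambda(i))$, and so belongs to $\Lambda$.

We turn to the computation, using Proposition~\ref{pr:least}(ii) and its symmetric version. By Lemma~\ref{lm:corr}(ii), $\mu(e)$ is attained at a fixed point with $p(e)=b(e)$ or with $r(e)=0$. Among the former, $(Ay)(e)=b(e)-r(e)$ is largest at the least one. Among the latter, $(Ay)(e)=p(e)$ is largest at the greatest one. So two calls give $\mu(e)$. The least and greatest fixed points then give $\tau$.

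Finally, $\phi_i(0)=0$. For $0<t\le\tau(i)$, the condition $\omega(Ay)(i)\ge t$ is equivalent to $y(i)\ge t'$, where $t':=t+\kappa(\ymin)(i)$ if $i=e^+$, and $t':=t+\kappa(\ymin)(i)+b(e)-\mu(e)$ if $i=e^-$. In case (Z), round $t'$ up. Then $\phi_i(t)=\kappa(y[t'\one_i])-\kappa(\ymin)$.
\end{proof}

\noindent\textbf{Remark 1.} Along a chain in $\Sscr$, the value on an edge $e$ first rises and then falls; $\lambda(e^+)$ and $\lambda(e^-)$ measure these two phases. In case (Z), the nonzero vectors $\phi_i(t)$ are exactly the join-irreducible elements of $\Lambda$. So the Birkhoff poset of $\Sscr$, which may be exponentially large, is covered by $2m$ chains, and any two of its elements can be compared in polynomial time.

\section{Small posets and stable assignments of minimum cost}\label{sec:cost}

Let $T\subset[0,B]$ be a finite set of \emph{levels} containing $0$ and $B$; the levels are integers in case (Z) and rationals in case (Q). Write $\lfloor t\rfloor_T$ and $\lceil t\rceil_T$ for the nearest levels not above and not below $t$. For vectors this notation applies coordinatewise.

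\begin{theorem}\label{tm:poset}
In cases {\rm(Z)} and {\rm(Q)}, given $T$, one can construct in polynomial time a poset $\Rscr$ with at most $4m^2|T|$ elements and vectors $\rho_U\in\Rset^E$ {\rm(}$U\in\Rscr${\rm)} such that:

{\rm(a)} the map $I\mapsto x_I:=\xmin+\sum_{U\in I}\rho_U$ is a lattice embedding of the ideals of $\Rscr$ into $\Sscr$;

{\rm(b)} for every $x\in\Sscr$ there is an ideal $I$ with $\lfloor x\rfloor_T\le x_I\le\lceil x\rceil_T$.

\noindent In case {\rm(R)}, given $0<\delta<1/2$, the construction takes time polynomial in $m$, $|T|$, $\log B$ and $\log(1/\delta)$, with a computed vector in place of $\xmin$. Then {\rm(b)} holds with an error at most $\delta$ in each coordinate. Instead of {\rm(a)}, for each ideal $I$ one can compute a $\delta$-stable $\tilde x_I$ with $|\tilde x_I-x_I|\le\delta$.
\end{theorem}
\begin{proof}
Put $\delta:=0$ in cases (Z) and (Q). Call $t\one_{e^+}$ and $(b(e)-t)\one_{e^-}$, for $e\in E$ and $t\in T$ with $t\le b(e)$, the \emph{test vectors}. There are at most $2m|T|$ of them, and $0$ is one of them. Apply Proposition~\ref{pr:least} to each, with precision $\delta':=\delta/(16n^2)$ in case (R). Let $Y$ be the set of obtained points that have residual at most $\delta'$. Then:
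\begin{equation}\label{eq:Y}
\mbox{if $a$ is a test vector and $a\le y\in\Pscr$, then $a\le y'\le y$ for some $y'\in Y$.}
\end{equation}

\emph{The poset.} Consider the pairs $(i,t)$ where $i\in J$ and $t$ is a value of the $i$-th coordinate on $Y$ other than the smallest. Let $t_-$ be the preceding value, and put $Y(i,t):=\{y\in Y\colon y(i)\ge t\}$. Let $\Rscr$ consist of the distinct sets $Y(i,t)$, where $U$ precedes $U'$ if $U\supset U'$. Then $|\Rscr|\le n|Y|\le4m^2|T|$. For $U\in\Rscr$ and an ideal $I$, define
\[
\chi_U:=\sum_{(i,t)\colon Y(i,t)=U}(t-t_-)\one_i,\qquad \rho_U:=A\chi_U,\qquad y_I:=\bigwedge Y+\sum_{U\in I}\chi_U,
\]
and put $x_I:=Ay_I$. For a fixed $i$, the sets $Y(i,t)$ form a chain, which $I$ meets in an initial segment. So $y_I(i)$ is one of the values of the $i$-th coordinate on $Y$, and
\begin{equation}\label{eq:ideal}
y_I(i)\ge t\quad\Longleftrightarrow\quad Y(i,t)\in I.
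\end{equation}

It follows that $y_I$ is the join of $\bigwedge Y$ and the points $\bigwedge U$, $U\in I$. Indeed, the $i$-th coordinate of this join is at least $t$ exactly when some $U\in I$ is contained in $Y(i,t)$, that is, when $Y(i,t)\in I$. Any finite join or meet in $\Rset^J$ is already the join or meet of at most $n$ of its terms. Applying Lemma~\ref{lm:lattice} twice, we get $\Delta(y_I)\le16n^2\delta'=\delta$. In case (R), Lemma~\ref{lm:corr}(i) now provides $\tilde x_I$.

\emph{Proof of} (b). Let $x=Ay$ with $y=(p,r)\in\Pscr$, and let $Y'$ consist of the members of $Y$ that are at most $y$. It is nonempty by~\eqref{eq:Y}. The sets $U\in\Rscr$ that meet $Y'$ form an ideal $I$, and $y_I=\bigvee Y'$ by~\eqref{eq:ideal}. Write $y_I=(p',r')$. We have $y_I\le y$, and by~\eqref{eq:Y}, every test vector below $y$ is below $y_I$.

Since $\lfloor x\rfloor_T\le x\le p$, it follows that $p'\ge\lfloor x\rfloor_T$. Then (A2) for $p\ge p'$ gives
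\[
C_W(p')\ge x\wedge p'\ge\lfloor x\rfloor_T.
\]
We claim also that $C_F(b-r')\le\lceil x\rceil_T$. Fix $e$ and put $t:=\lceil x(e)\rceil_T$; we may assume $t\le b(e)$. If $b(e)-r(e)>x(e)$, then (A2) for $b-r'\ge b-r$ gives $C_F(b-r')(e)\le x(e)$. Otherwise $r(e)=b(e)-x(e)\ge b(e)-t$. Then $r'(e)\ge b(e)-t$, and so $C_F(b-r')(e)\le t$. This proves the claim. By~\eqref{eq:res}, $x_I$ is within $\delta$ of both $C_W(p')$ and $C_F(b-r')$, and (b) follows.

\emph{Proof of} (a). In cases (Z) and (Q), $\bigwedge Y=\ymin$ and $y_I\in\Pscr$. The map $I\mapsto y_I$ is a lattice homomorphism by~\eqref{eq:ideal}, and so is $A:\Pscr\to\Sscr$ by the proof of Theorem~\ref{tm:repr}. If $x_I=x_{I'}$, then $x_{I\cup I'}=x_I$. Adding the elements of $I'\setminus I$ to $I$ one at a time, in an order compatible with $\Rscr$, produces a chain in $\Sscr$ with equal ends. So $\rho_U=0$ for all $U\in I'\setminus I$, and likewise for $I\setminus I'$. Now delete from $\Rscr$ all $U$ with $\rho_U=0$. The ideals of the remaining poset are the traces of the ideals of $\Rscr$. Thus the set of vectors $x_I$ is unchanged, and the map becomes injective.
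\end{proof}

Each $\rho_U$ is the difference of two comparable stable assignments and serves as an aggregated rotation. In case (Z), the choice $T=\{0,1,\ldots,B\}$ gives an exact representation of pseudo polynomial size, as is known from~\cite{K3}. A geometric sequence of levels gives the following result.

\begin{theorem}\label{tm:cost}
Let costs $c\in\Rset^E$ and $0<\eps<1$ be given. In cases {\rm(Z)} and {\rm(Q)}, for rational $c$, one can find $x\in\Sscr$ such that
\begin{equation}\label{eq:cost}
cx\le cx^*+\eps\sum\nolimits_e|c(e)|\,x^*(e)
\end{equation}
for some stable assignment $x^*$ of minimum cost. The time is polynomial in $m$, $\log B$, $1/\eps$ and the encoding size of $c$. In particular, a nonnegative cost can be minimized within the factor $1+\eps$ and maximized within the factor $1-\eps$.

In case {\rm(R)}, one can find a $\delta$-stable $x$ satisfying~\eqref{eq:cost} with $3\delta|c|$ added on the right, in time polynomial in $m$, $\log B$, $1/\eps$ and $\log(1/\delta)$.
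\end{theorem}
\begin{proof}
Put $K:=\lceil1/\eps\rceil$. For $0<\theta\le1$, let $T$ consist of $B$ and all numbers $j2^k\theta\le B$ with integers $0\le j\le2K$ and $k\ge0$. Then $|T|=O(K\log(B/\theta))$, and $\lceil t\rceil_T-\lfloor t\rfloor_T\le\max\{\theta,\eps t\}$ for $0\le t\le B$.

In case (Z), take $\theta:=1$ and any optimal $x^*$; the integers up to $\min\{2K,B\}$ are then levels. In case (Q), the minimum is attained at a vertex of one of the polytopes that make up $\Pscr$. So there is an optimal $x^*$ whose nonzero entries are at least $1/D$, with $D$ as in the proof of Proposition~\ref{pr:least} for $a=0$. Take $\theta:=1/(KD)$. In both cases $\lceil x^*\rceil_T-\lfloor x^*\rfloor_T\le\eps x^*$. By Theorem~\ref{tm:poset}, some ideal $I$ satisfies $|x_I(e)-x^*(e)|\le\eps x^*(e)$ for all $e$, and so $x_I$ obeys~\eqref{eq:cost}.

Up to a constant, $cx_I$ is the weight of $I$ for the weights $c\rho_U$. As in~\cite{ILG,K1}, an ideal of minimum weight is found by one minimum cut computation, using Picard's reduction~\cite{Pi}. We output $x_I$ for this ideal.

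In case (R), take $\theta:=\delta$. Some ideal then satisfies $|x_I(e)-x^*(e)|\le\eps x^*(e)+2\delta$ for all $e$. We output $\tilde x_I$ for an ideal of minimum weight; passing from $x_I$ to $\tilde x_I$ adds at most $\delta|c|$ to the cost.
\end{proof}

\section{Lower bounds}\label{sec:lower}

All our examples come from one construction. Take a loopless directed multigraph $H$ and a positive integer $M$. For each node $f$, take a monotone map $h_f$ that sends vectors on the arcs entering $f$ to vectors on the arcs leaving $f$, all entries being in $[0,M]$ (and integer in case (Z)).

The firms are the nodes of $H$, and the workers are its arcs. An arc $a$ is joined to its tail by an edge $\aout$ and to its head by an edge $\ain$. All capacities equal $M$. The worker $a$ has quota $M$ and prefers $\aout$ to $\ain$. The firm $f$ splits an offer $z$ into the parts $z^{\rm in}$ and $z^{\rm out}$, on entering and leaving arcs, and chooses
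\[
C_f(z^{\rm in},z^{\rm out}):=\bigl(z^{\rm in},\;z^{\rm out}\wedge h_f(M\one-z^{\rm in})\bigr).
\]
This CF satisfies (A1), and it satisfies (A2) because $h_f$ is monotone. It satisfies (A3) if $h_f$ is nonexpansive.

A worker accepts any amount on $\aout$, and a firm accepts any amount on $\ain$. So an assignment is stable exactly when each edge carries the largest amount that its other end would accept. Thus the stable assignments are given by $x(\aout)=s(a)$ and $x(\ain)=M-s(a)$, where $s$ is any function on the arcs such that
\begin{equation}\label{eq:net}
\mbox{at each node $f$, the values of $s$ on leaving arcs are $h_f$ of those on entering arcs.}
\end{equation}
The order $\preceq$ corresponds to the coordinatewise order on these functions $s$.

\begin{theorem}\label{tm:lower}
Let $G=K_{2,3}$, with all capacities equal to an even integer $M$. A deterministic algorithm needs, in the worst case, at least

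{\rm(i)} $\log_3(M+1)$ oracle calls to find a stable assignment in case {\rm(Z)};

{\rm(ii)} $M/2$ calls to find a stable assignment whose cost is within the factor $1+1/M$ of the minimum, for costs in $\{0,1,2\}$, in case {\rm(Z)} and in case {\rm(Q)} with $B=2M$;

{\rm(iii)} $M$ calls to find $\xmin$ for integer CFs that obey only {\rm(A1)} and {\rm(A2)}.
\end{theorem}
\begin{proof}
Let $H$ have two nodes $f,f'$, two arcs $a_1,a_2$ from $f$ to $f'$, and one arc $a_0$ from $f'$ to $f$. Put $h_{f'}(s_1,s_2):=\min\{M,s_1+s_2\}$ and $h_f(t):=(\alpha(t),\beta(t))$, where $\alpha,\beta$ are nondecreasing and $\alpha+\beta\le M$. By~\eqref{eq:net}, the stable assignments correspond to the solutions $t=s(a_0)$ of $\alpha(t)+\beta(t)=t$. An oracle call gives information on $\alpha$ and $\beta$ at one point only.

(i) Take $\beta=0$, and let $\alpha(t)$ be the median of $t-1$, $t^*$ and $t+1$, for an unknown $t^*\in\{0,\ldots,M\}$. The only solution is $t^*$, and each call has at most three possible answers.

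(ii) Take $X\subseteq\{0,\ldots,M/2-1\}$. Put $\alpha(2j)=\beta(2j):=j$. Let the pair $(\alpha,\beta)$ at $2j+1$ be $(j+1,j)$ if $j\in X$, and $(j,j+1)$ otherwise. In case (Q), interpolate linearly. Then $h_f$ is nonexpansive, and every $t$ is a solution. Give cost $1$ to $\ain_0$, cost $2$ to $\aout_2$, and cost $0$ to the other edges. The assignment corresponding to $t$ costs $M+\beta(t)-\alpha(t)$. So the minimum is $M$ if $X=\emptyset$, and $M-1$ otherwise.

An algorithm that makes fewer than $M/2$ calls for $X=\emptyset$ misses some open interval $(2j,2j+2)$. It then returns the same assignment for $X=\{j\}$, and this assignment costs at least $M>(1+1/M)(M-1)$.

(iii) Take $\beta=0$ and $\alpha(t):=\min\{t+1,M\}$. The only solution is $M$. Lowering $\alpha(t^*)$ to $t^*$ at any one point $t^*<M$ keeps $\alpha$ monotone and makes $t^*$ the least solution. So all $M$ such points must be queried.
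\end{proof}

\noindent\textbf{Remark 2.} The sets $X$ in (ii) give $2^{M/2}$ different sets $\Sscr$. Hence $\Sscr$ has no exact explicit description of size polynomial in $m$ and $\log B$. Taking as $X$ the satisfying assignments of a Boolean formula shows that exact minimization is NP-hard for integer CFs computable in polynomial time. Part (iii) is the familiar obstacle to finding least fixed points of monotone maps; cf.~\cite{EPRY}.
\medskip

The hardness does not depend on hiding information in the CFs.

\begin{theorem}\label{tm:np}
Finding a stable assignment of minimum cost is NP-hard in case {\rm(Q)}, even if all degrees are at most $8$ and each CF is given explicitly by a number of linear pieces bounded by an absolute constant.
\end{theorem}
\begin{proof}
We reduce from PARTITION: given rationals $d_1,\ldots,d_k\in(0,1]$, decide whether $\sum_j\pm d_j=0$ for some choice of signs. Write $\med$ for the median, put $\zeta(\xi):=\med(-1,6\xi-3,1)$, and define maps of $\Rset^3$ by
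\begin{align*}
\psi_j(\xi,\sigma,\pi)&:=\bigl(\min\{3\xi,1,3-3\xi\},\;\sigma+d_j\zeta(\xi),\;\pi+1-|\zeta(\xi)|\bigr),\qquad 1\le j\le k,\\
\psi_{k+1}(\xi,\sigma,\pi)&:=(|\sigma|+\pi,\,0,\,0).
\end{align*}
Each has Lipschitz constant at most $15$ in the $\ell_1$-norm. For $\xi\in[0,1]$, put $u^0:=(\xi,0,0)$ and $u^j:=\psi_j(u^{j-1})$. Then $|u^j|\le1+2j$.

The first entry of $u^{k+1}$ is nonnegative. It vanishes exactly when the $k$ successive values $\zeta_j$ of $\zeta$ are all $\pm1$ and $\sum_jd_j\zeta_j=0$. Every sign sequence occurs for some $\xi$. Indeed, $\zeta$ equals $-1$ on $[0,1/3]$ and $1$ on $[2/3,1]$, and $\min\{3\xi,1,3-3\xi\}$ maps each of these intervals onto $[0,1]$. So the minimum of this entry over $\xi$ is zero if and only if a partition exists.

Let $H$ have nodes $f_0,\ldots,f_{k+2}$, four arcs from $f_j$ to $f_{j+1}$ for each $j\le k+1$, and one arc from $f_{k+2}$ to $f_0$. Put $M:=8$. Using the linear bijections
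\[
\enc_j(\theta,u):=\theta\one+100^{-j-1}(u_1,\,u_2,\,u_3,\,-u_1-u_2-u_3)
\]
from $\Rset\times\Rset^3$ to $\Rset^4$, define
\begin{align*}
h_{f_0}(t)&:=\enc_0\bigl(t/4,\,(t/4-1,0,0)\bigr),\\
h_{f_j}(\enc_{j-1}(\theta,u))&:=\enc_j(\theta,\psi_j(u)),\qquad 1\le j\le k+1,\\
h_{f_{k+2}}(s)&:=\med(4,|s|,8),
\end{align*}
with all outputs clipped to $[0,8]$.

The first and last of these maps are clearly monotone and nonexpansive. For $1\le j\le k+1$, raising one input of $h_{f_j}$ by $\eps$ raises $\theta$ by $\eps/4$ and changes $u$ by at most $\frac54100^j\eps$. So each entry of the second term of $\enc_j$ changes by at most $\frac{15}{100}\cdot\frac54\eps<\eps/4$. Hence $h_{f_j}$ is monotone. Before clipping it preserves the sum of the entries, so it is nonexpansive as well.

The solutions of~\eqref{eq:net} are parametrized by the value $t\in[4,8]$ on the arc entering $f_0$. For such $t$ no clipping occurs, and the arcs leaving $f_j$ ($j\le k+1$) carry $\enc_j(t/4,u^j)$, where $\xi=t/4-1$. Give costs $3,-1,-1,-1$ to the edges $\aout$ of the four arcs leaving $f_{k+1}$, and cost $0$ to all other edges. The total cost is $4\cdot100^{-k-2}$ times the first entry of $u^{k+1}$. Its minimum is therefore zero if and only if a partition exists. All stable assignments here have the same size, so adding $1$ to every cost gives an equivalent instance with nonnegative costs.
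\end{proof}

\noindent\textbf{Remark 3.} In case (R) our algorithms guarantee $\delta$-stability, not proximity to an exactly stable assignment. We have not treated the closed domains other than boxes that are allowed in~\cite{AG}, nor the questions on facets of the convex hull of $\Sscr$ posed in~\cite{K1}.

\begin{thebibliography}{99}
\small
\bibitem{Ad} H.~Adachi, On a characterization of stable matchings, \emph{Econom. Lett.} 68 (2000) 43--49.
\bibitem{AG} A.~Alkan and D.~Gale, Stable schedule matching under revealed preference, \emph{J. Econom. Theory} 112 (2003) 289--306.
\bibitem{BB} M.~Ba\"{\i}ou and M.~Balinski, Erratum: The stable allocation (or ordinal transportation) problem, \emph{Math. Oper. Res.} 27 (2002) 662--680.
\bibitem{Bi} G.~Birkhoff, Rings of sets, \emph{Duke Math. J.} 3 (1937) 443--454.
\bibitem{DFZ} C.~Daskalakis, G.~Farina and B.H.~Zhang, Polynomial-time computation of $\ell_p$-contraction fixed points for even $p$, arXiv:2607.23863, 2026.
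\bibitem{DM} B.C.~Dean and S.~Munshi, Faster algorithms for stable allocation problems, \emph{Algorithmica} 58 (2010) 59--81.
\bibitem{EPRY} K.~Etessami, C.~Papadimitriou, A.~Rubinstein and M.~Yannakakis, Tarski's theorem, supermodular games, and the complexity of equilibria, \emph{Proc. ITCS}, 2020.
\bibitem{FZ} Y.~Faenza and X.~Zhang, Affinely representable lattices, stable matchings, and choice functions, \emph{Math. Program.} 197 (2023) 721--760.
\bibitem{FK} C.~Fan and J.~Kim, A polynomial-time algorithm for ARRIVAL, arXiv:2611.33785, 2026.
\bibitem{Fe} J.~Fearnley, How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time, arXiv:2612.02217, 2026.
\bibitem{Fed} T.~Feder, A new fixed point approach for stable networks and stable marriages, \emph{J. Comput. System Sci.} 45 (1992) 233--284.
\bibitem{Fl} T.~Fleiner, A fixed-point approach to stable matchings and some applications, \emph{Math. Oper. Res.} 28 (2003) 103--126.
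\bibitem{GS} D.~Gale and L.S.~Shapley, College admissions and the stability of marriage, \emph{Amer. Math. Monthly} 69 (1962) 9--15.
\bibitem{Ha} S.~Haslebacher, ARRIVAL: Recursive framework \& $\ell_1$-contraction, \emph{Proc. ICALP}, 2025.
\bibitem{HLSW} S.~Haslebacher, J.~Lill, P.~Schnider and S.~Weber, Query-efficient fixpoints of $\ell_p$-contractions, \emph{Proc. FOCS}, 2025.
\bibitem{IL} R.W.~Irving and P.~Leather, The complexity of counting stable marriages, \emph{SIAM J. Comput.} 15 (1986) 655--667.
\bibitem{ILG} R.W.~Irving, P.~Leather and D.~Gusfield, An efficient algorithm for the ``optimal'' stable marriage, \emph{J. ACM} 34 (1987) 532--543.
\bibitem{IY} S.~Iwata and Y.~Yokoi, Finding a stable allocation in polymatroid intersection, \emph{Math. Oper. Res.} 45 (2020) 63--85.
\bibitem{K1} A.V.~Karzanov, On stable assignments generated by choice functions of mixed type, arXiv:2401.11556, 2024.
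\bibitem{K2} A.V.~Karzanov, On one generalization of stable allocations in a two-sided market, arXiv:2504.19978, 2025.
\bibitem{K3} A.V.~Karzanov, A poset representation for stable contracts in a two-sided market generated by integer choice functions, arXiv:2512.05942, 2025.
\bibitem{K4} A.V.~Karzanov, On splitting properties of the stability problem with integer choice functions, arXiv:2609.24581, 2026.
\bibitem{Pi} J.-C.~Picard, Maximal closure of a graph and applications to combinatorial problems, \emph{Management Sci.} 22 (1976) 1268--1272.
\bibitem{S1} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem{S2} A.~Schrijver, A combinatorial algorithm minimizing submodular functions in strongly polynomial time, \emph{J. Combin. Theory Ser. B} 80 (2000) 346--355.
\bibitem{To} D.M.~Topkis, The structure of sublattices of the product of $n$ lattices, \emph{Pacific J. Math.} 65 (1976) 525--532.
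\end{thebibliography}

\end{document}
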